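\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Div}{\mathrm{Div}}

\begin{document}

\title[Factorizations of $\Z_{(pqr)^2}$]{Factorizations of $\Z_{(pqr)^2}$: A Short Proof of the Classification by Szab\'o Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p,q,r$ be distinct primes. Dai proved that a factorization $A\oplus B=\Z_{(pqr)^2}$ with $|A|=|B|=pqr$, in which neither factor lies in a proper subgroup, must be a Szab\'o pair. We give a short and self-contained proof. We color each point $a+b$ by the residue of $b$ modulo $pqr$, and replace the case analysis of division sets by two rules for this coloring and one computation with roots of unity. The Coven--Meyerowitz condition (T2) is not used, and the subgroup hypothesis is needed for only one of the two factors.
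\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Two subsets $A,B$ of a finite abelian group $G$ give a \emph{factorization}
\[
A\oplus B=G
\]
when addition maps $A\times B$ bijectively onto $G$. The subject grew out of Haj\'os's work on lattice tilings by cubes \cite{Hajos}. For cyclic groups it amounts to the study of tilings of $\Z$ by a finite set, because all such tilings are periodic \cite{Newman}.

Normalize so that $0\in A\cap B$. Sands \cite{Sands} showed that if $M>1$ has at most two prime divisors, then one factor of any factorization of $\Z_M$ lies in a proper subgroup. This fact drives the induction by which Coven and Meyerowitz \cite{CM} proved their condition (T2) for tiles whose size has at most two prime divisors. It fails for three primes. Szab\'o \cite{Szabo} built counterexamples by taking one factor to be a subgroup and then displacing some cosets of smaller subgroups inside it, and Lagarias and Szab\'o \cite{LS} gave such an example in $\Z_{900}$. One is led to the following question.

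\medskip
\noindent\textbf{Problem 1.} \emph{Which factorizations of $\Z_{(pqr)^2}$ into two sets of size $pqr$ have neither factor in a proper subgroup?}
\medskip

{\L}aba and Londner \cite{LL2,LL3} proved (T2) for tilings of period $(pqr)^2$ through an extensive classification of their structure. Dai \cite{Dai} then answered Problem~1: Szab\'o's construction gives all the examples. The proof in \cite{Dai} decides, by a long sequence of cases and counting estimates, which divisors of $(pqr)^2$ occur among the differences of each factor.

Two recent preprints are also relevant. Prajapati \cite{Prajapati} presents a proof of (T2) for all integer tiles. Tan and Zhang \cite{TZ} describe the sets of size $pqr$ that satisfy (T2) with the prime powers $p^2,q^2,r^2$. These results could replace part of Dai's analysis. One would then have to import (T2), and it would remain to show that $\Phi_{p^2}$, $\Phi_{q^2}$ and $\Phi_{r^2}$ all divide the same factor. The proof below relies on none of these papers.

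\subsection{Main results}

Throughout, $p,q,r$ are distinct primes, $\ell$ stands for any one of them, and
\[
M=(pqr)^2,\qquad \Lambda=pqr\,\Z_M .
\]
For $1\le i<\ell$, let $d_{\ell,i}$ be the number $\tau M/\ell^2$, with $0\le\tau<\ell$, that is congruent to $i$ modulo $\ell$. For $B\subseteq\Z_M$ put
\[
B_0=B\cap\Lambda,\qquad B_{\ell,i}=B\cap(d_{\ell,i}+\Lambda).
\]
The following is \cite[Definition 1.1]{Dai} in shorter notation. There $B_0$, $B_{p,i}$ and $d_{p,i}$ are written $B_{pqr}$, $\mathcal C^p_i(B_{qr})$ and $\tau_p(i)q^2r^2$.

\begin{defi}\label{szabo}
Let $A,B\subseteq\Z_M$ contain $0$ and have $pqr$ elements each. Then $(A,B)$ is a \emph{Szab\'o pair} if the following hold once $B$ is replaced by $B-b$ for a suitable $b\in B$.
\begin{itemize}
\item[(I)] $A=q^2r^2U_p+r^2p^2U_q+p^2q^2U_r$, where each $U_\ell$ is a complete residue system modulo $\ell$ that contains $0$.
\item[(II)] $B$ is the union of $B_0$ and the sets $B_{\ell,i}$. The set $B_0$ is nonempty, and for each $\ell$ some $B_{\ell,i}$ is nonempty.
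\item[(III)] $B_{\ell,i}+M/\ell=B_{\ell,i}$ for all $\ell$ and $i$.
\item[(IV)] $B_0\cup\bigcup_{\ell,i}(B_{\ell,i}-d_{\ell,i})=\Lambda$.
\end{itemize}
\end{defi}

Our purpose is to give a simple proof of Dai's theorem.

\begin{theo}[{\cite[Theorem 1.1]{Dai}}]\label{main}
Let $A,B\subseteq\Z_M$ contain $0$ and have $pqr$ elements each, and suppose that neither lies in a proper subgroup of $\Z_M$. Then $A\oplus B=\Z_M$ if and only if $(A,B)$ or $(B,A)$ is a Szab\'o pair.
\end{theo}

The proof gives slightly more. In any factorization, at least one factor has no two elements whose difference is coprime to $M$. We use the subgroup hypothesis only for that factor.

\subsection{Approach and key ideas}

Call that factor $B$, and let $\overline B$ be its image in $\Z_p\times\Z_q\times\Z_r$. Any two points of $\overline B$ share a component. As in \cite{Dai}, this leaves two shapes: a tripod, which lies on three concurrent lines, and a tetrahedron, which has four points. We prove three statements.
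\begin{itemize}
\item[(C1)] $\overline B$ is not a tetrahedron.
\item[(C2)] $A$ is equidistributed modulo $p$, modulo $q$ and modulo $r$.
\item[(C3)] $A$ is a complete residue system modulo $pqr$, and the residue of $a\in A$ modulo $\ell$ determines its residue modulo $\ell^2$.
\end{itemize}
The structure of both factors can be read off from (C3).

The main tool is the coloring of $a+b$ by the image of $b$ in $\overline B$. On each coset of $\Lambda$ it obeys two simple rules (Lemma~\ref{rules}). The first rule is part of the splitting lemma of {\L}aba and Londner \cite[Section 4]{LL4}. The second is a separation condition of Keller type; compare \cite{BL} and condition (K) in \cite{TZ}.

Statements (C1) and (C2) correspond to Propositions 2.7 and 2.9(i) of \cite{Dai}. Here each follows from counting the points of one coset of $\Lambda$. The largest saving is in (C3). We show that one residue class of $B$ modulo $p$ has no zero at certain roots of unity. This forces zeros on every residue class of $A$, and Fourier inversion finishes the argument. This step replaces Sections 5 and 6 of \cite{Dai}, together with the structural results on $A$ that they feed. Products of residue classes of the two factors also play a central role in \cite{Prajapati}, and a rationality argument like the one in our Section~\ref{sec6} appears in \cite{TZ}.

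\subsection{Contents}

Section~\ref{sec2} contains the notation and the basic lemmas, and ends with Proposition~\ref{key}, which makes (C1)--(C3) precise. Section~\ref{sec3} derives Theorem~\ref{main} from this proposition. Its three parts are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6}.

\section{Preliminaries}\label{sec2}

The primes are not ordered unless we say so, and every statement remains valid when they are permuted. We need two standard facts, both of which follow from $[\Q(e^{2\pi i/n}):\Q]=\varphi(n)$.

\begin{prop}\label{cyc}
\begin{itemize}
\item[(i)] Let $\omega$ be a primitive $p$-th root of unity, and let $c_0,\dots,c_{p-1}\in\Q(e^{2\pi i/(qr)})$. Then $\sum_t c_t\omega^t=0$ if and only if all the $c_t$ are equal.
\item[(ii)] $\Q(e^{2\pi i/q})\cap\Q(e^{2\pi i/r})=\Q$.
\end{itemize}
\end{prop}

For $E\subseteq\Z_M$ and an $M$-th root of unity $\xi$, write
\[
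E(\xi)=\sum_{e\in E}\xi^e,\qquad \Div(E)=\{\gcd(e-e',M):e,e'\in E\}.
\]
We call $E$ \emph{$d$-periodic} if $E+d=E$, and \emph{equidistributed modulo $\ell$} if it has $|E|/\ell$ elements in each class modulo $\ell$. From now on, except in the sufficiency part of Section~\ref{sec3}, we assume
\begin{equation}\label{standing}
A\oplus B=\Z_M,\qquad |A|=|B|=pqr.
\end{equation}
The next theorem is classical; parts (i) and (ii) are due to Sands \cite[Theorems 2 and 3]{Sands}. We include the proof.

\begin{theo}\label{sands}
\begin{itemize}
\item[(i)] $A\oplus kB=\Z_M$ for every $k$ coprime to $M$.
\item[(ii)] $\Div(A)\cap\Div(B)=\{M\}$.
\item[(iii)] For each $\ell$, one of $A$ and $B$ is equidistributed modulo $\ell$.
\end{itemize}
\end{theo}

\begin{proof}
By Fourier inversion, two sets of size $pqr$ factor $\Z_M$ exactly when $A(\xi)B(\xi)=0$ for all $M$-th roots of unity $\xi\ne1$. Since $B(\xi^k)$ is a Galois conjugate of $B(\xi)$, this gives (i). If $\gcd(a-a',M)=\gcd(b-b',M)$, then $a-a'=k(b'-b)$ for some unit $k$, so $a+kb=a'+kb'$, and $a=a'$ by (i). This proves (ii). For (iii), take $\xi$ of order $\ell$ and apply Proposition~\ref{cyc}(i).
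\end{proof}

We use the following notation.
\begin{itemize}
\item The image of $g\in\Z_M$ in $\Gamma=\Z_p\times\Z_q\times\Z_r$ is $\overline g$. The components of $w\in\Gamma$ are $w_p,w_q,w_r$. For $E\subseteq\Z_M$ we put $\overline E=\{\overline e:e\in E\}$ and $E_w=\{e\in E:\overline e=w\}$.
\item A \emph{cell} is a coset of $\Lambda$. The cells are indexed by $\Gamma$.
\item An \emph{$\ell$-fiber} is a coset of $(M/\ell)\Z_M$.
\item If $E$ lies in one class modulo $\ell$, its \emph{$\ell$-slices} are its intersections with the $\ell$ classes modulo $\ell^2$ inside that class.
\item The \emph{color} of $g=a+b$, where $a\in A$ and $b\in B$, is $\overline b$.
\end{itemize}
A cell is thus a $p\times q\times r$ box. Each of its $p$-slices has $qr$ points, is a coset of the subgroup generated by $M/q$ and $M/r$, and meets every $p$-fiber of the cell once. The points of color $w$ in the cell $v$ form the direct sum $A_{v-w}+B_w$.

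\begin{lem}\label{rules}
\begin{itemize}
\item[(i)] The $p$-component of the color is constant on every $p$-fiber.
\item[(ii)] If $w_q\ne w'_q$ and $w_r\ne w'_r$, then no $p$-slice of a cell contains both colors $w$ and $w'$.
\end{itemize}
\end{lem}

\begin{proof}
Let $g=a+b$ and $g'=a'+b'$ lie in the same cell, so that $a-a'\equiv b'-b\pmod{pqr}$. If $g\equiv g'\pmod{\ell^2}$, or if $b\not\equiv b'\pmod\ell$, then
\[
\gcd(a-a',\ell^2)=\gcd(b-b',\ell^2).
\]
A counterexample to (i) or (ii) would satisfy one of these two conditions for every $\ell$, with $b\ne b'$. This contradicts Theorem~\ref{sands}(ii).
\end{proof}

\begin{lem}\label{slices}
Let each of $E,F\subseteq\Z_M$ lie in one class modulo $p$. Suppose that the sum $E+F$ is direct and $M/p$-periodic, and that $p\nmid|E|$. Let $\zeta$ be a primitive $p^2$-th root of unity. Then
\begin{itemize}
\item[(i)] $E(\zeta\eta)F(\zeta\eta)=0$ whenever $\eta^{qr}=1$;
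\item[(ii)] $E(\zeta)\ne0$, and the $p$-slices of $F$ all have the same size.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from periodicity, since $(\zeta\eta)^{M/p}\ne1$. By Proposition~\ref{cyc}(i), a set in one class modulo $p$ vanishes at $\zeta$ exactly when its $p$-slices have equal size. Hence $E(\zeta)\ne0$, and $F(\zeta)=0$ by (i).
\end{proof}

We shall use the following remark three times.
\begin{equation}\label{both}
\text{\emph{Two nonconstant functions on a set both differ at some pair of points.}}
\end{equation}
Indeed, let $f(x)\ne f(y)$. If the second function $h$ has $h(x)=h(y)$, choose $z$ with $h(z)\ne h(x)$. Then one of the pairs $x,z$ and $y,z$ works.

\begin{lem}\label{pair}
If $p$ is the smallest of the three primes and $A$ is equidistributed modulo $q$ and modulo $r$, then $\Div(A)$ contains $p$ or $p^2$.
\end{lem}

\begin{proof}
Some class modulo $p$ contains at least $qr$ elements of $A$. As $qr$ exceeds both $pr$ and $pq$, these elements are not all congruent modulo $q$, nor modulo $r$. By \eqref{both}, two of them are incongruent modulo both $q$ and $r$.
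\end{proof}

The \emph{$\ell$-arm} of $\Gamma$ consists of the points whose only nonzero component is the $\ell$-component. A subset of $\Gamma$ is a \emph{tripod} if it meets all three arms and has no point outside them except possibly $0$. It is a \emph{tetrahedron} if it becomes $\{100,010,001,111\}$ after the values of each component are suitably relabeled.

\begin{lem}\label{shape}
Suppose that any two points of $S\subseteq\Gamma$ agree in some component, and that no component is constant on $S$. Then $S$ is a tetrahedron or a translate of a tripod.
\end{lem}

\begin{proof}
By \eqref{both}, some $s,s'\in S$ differ in the first two components, and so agree in the third. A point of $S$ with a different third component agrees with $s$ in one of the first two components and with $s'$ in the other. After relabeling, $S$ therefore contains $100$, $010$ and $001$.

Suppose that a point of $S$ has two nonzero labels, say the first two. Comparison with $001$ shows that its third label is $1$, and comparison with $100$ and $010$ then shows that it is $111$. So if $111\notin S$, then $S$ is a translate of a tripod. If $111\in S$, every other point of $S$ has a label $1$ and no further nonzero label, so $S$ is a tetrahedron.
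\end{proof}

If $\overline B$ is a tripod and $w\in\overline B$ lies on the $\ell$-arm, then $w$ is the only color with $\ell$-component $w_\ell$. Lemma~\ref{rules}(i) then gives
\begin{equation}\label{arm}
A_u+B_w\ \text{ is $M/\ell$-periodic for every } u\in\Gamma .
\end{equation}

The substance of the proof lies in the following proposition, whose parts are proved in Sections~\ref{sec4}--\ref{sec6}.

\begin{prop}\label{key}
Assume \eqref{standing}.
\begin{itemize}
\item[(i)] $\overline B$ is not a tetrahedron.
\item[(ii)] If $\overline B$ is a tripod, then $A$ is equidistributed modulo each of $p,q,r$.
\item[(iii)] If $\overline B$ is a tripod and $\Div(A)$ contains $p$ or $p^2$, then $A$ has exactly one point in every cell, and elements of $A$ that are congruent modulo $p$ are congruent modulo $p^2$.
\end{itemize}
\end{prop}

\section{Proof of the main theorem}\label{sec3}

\begin{proof}[Proof of Theorem \ref{main}]
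\emph{Sufficiency.} Translating $B$ does not affect the conclusion, so assume (I)--(IV). Since
\[
(M/\ell^2)U_\ell+(M/\ell)\Z_M=(M/\ell^2)\Z_M,
\]
conditions (I) and (III) show that $A+B_{\ell,i}$ is $M/\ell^2$-periodic. It therefore equals $A+(B_{\ell,i}-d_{\ell,i})$. By (II) and (IV), $A+B=A+\Lambda$, and this is $\Z_M$ because $A$ meets every cell. The sum is direct since $|A||B|=M$.

\medskip
\emph{Necessity.} By Theorem~\ref{sands}(ii) we may assume $1\notin\Div(B)$. Then any two points of $\overline B$ agree in some component. No component is constant, since $B$ contains $0$ and lies in no proper subgroup. By Lemma~\ref{shape} and Proposition~\ref{key}(i), there is $t\in\Z_M$ such that the image of $B-t$ is a tripod. Replace $B$ by $B-t$. Only the cell of $t$ matters here, and we shall see that $t$ can be taken in the original set $B$.

Let $p$ be the smallest prime. By Proposition~\ref{key}(ii) and Lemma~\ref{pair}, Proposition~\ref{key}(iii) applies. In particular $\overline A=\Gamma$, so $\Div(A)$ contains $\ell$ or $\ell^2$ for every $\ell$, and Proposition~\ref{key}(iii) applies to $q$ and $r$ as well. Hence the image of $A$ in $\Z_{\ell^2}$ is a complete residue system modulo $\ell$ that contains $0$. The set $A$ lies in the product of its three images in $\Z_{p^2}\times\Z_{q^2}\times\Z_{r^2}$, and equals it by cardinality. This is (I).

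Since $\overline A=\Gamma$, every color occurs in the cell $\Lambda$. For each $\ell$, pick $g_\ell\in\Lambda$ with color on the $\ell$-arm. As in \cite[Section 3]{Dai}, we look for a point that avoids all three arms. Let $g\in\Lambda$ lie in the $p$-slice of $g_q$, the $q$-slice of $g_r$ and the $r$-slice of $g_p$. By Lemma~\ref{rules}(ii), these three conditions keep the color of $g$ off the $r$-arm, the $p$-arm and the $q$-arm respectively. So $g$ has color $0$, and $B_0\ne\emptyset$. Thus $t$ can be chosen in the original set $B$, and (II) holds.

As $A_0=\{0\}$, condition (III) is the case $u=0$ of \eqref{arm}.

Finally, $\Lambda=\bigcup_w(A_{-w}+B_w)$, and the term with $w=0$ is $B_0$. Let $w=\overline{d_{\ell,i}}$. By (I), the single element of $A_{-w}$ is a multiple of $M/\ell^2$ congruent to $-i$ modulo $\ell$, so it differs from $-d_{\ell,i}$ by a multiple of $M/\ell$. By (III), $A_{-w}+B_w=B_{\ell,i}-d_{\ell,i}$. This gives (IV).
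\end{proof}

\section{Proof of Proposition \ref{key} $(\mathrm{i})$}\label{sec4}

Suppose that $\overline B$ is a tetrahedron. For each $\ell$, a color $w$ shares its $\ell$-component with exactly one other color, its \emph{$\ell$-partner}, and it differs from that partner in the other two components.

\begin{lem}\label{two}
If a cell contains a color $w$ and its $p$-partner $w'$, then each $p$-slice of the cell is entirely of color $w$ or entirely of color $w'$.
\end{lem}

\begin{proof}
Let $g$ be any point of color $w$ in the cell. By Lemma~\ref{rules}(i), the $p$-fiber through $g$ carries only the colors $w$ and $w'$. It meets a $p$-slice containing $w'$, and by Lemma~\ref{rules}(ii) the meeting point $g'$ has color $w'$.

A point $h$ on the $q$-fiber through $g$ has either color $w$ or the $q$-partner $w''$ of $w$. Now $w''$ and $w'$ differ in their $p$- and $q$-components, while $h$ and $g'$ lie in the same $r$-slice. So $h$ has color $w$ by Lemma~\ref{rules}(ii). The same holds on the $r$-fiber through $g$. Hence the points of color $w$ form a union of $p$-slices, and by symmetry so do those of color $w'$. Every $p$-slice meets the $p$-fiber through $g$, so it is of one of these two kinds.
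\end{proof}

\begin{proof}[Proof of Proposition \ref{key} (i)]
Let $p$ be the smallest prime. Then $q,r\ge3$, while $B$ meets only two classes modulo $q$ and two modulo $r$. By Theorem~\ref{sands}(iii), $A$ is equidistributed modulo $q$ and $r$. By Lemma~\ref{pair}, there are $u,u'\in\overline A$ that agree in the $p$-component only.

Let $w$ be any color and $w'$ its $p$-partner. Choose $k$ coprime to $M$ with $k(w'-w)=u-u'$. In the factorization $A\oplus kB$ the colors again form a tetrahedron, and the cell $u+kw=u'+kw'$ contains the partners $kw$ and $kw'$. Lemma~\ref{two} gives
\begin{equation}\label{count}
|A_u||B_w|+|A_{u'}||B_{w'}|=pqr,
\end{equation}
where both terms are positive multiples of $qr$.

Summing \eqref{count} over all four colors gives $|A_u|+|A_{u'}|=4$. Summing it over $w$ and $w'$ alone then gives $4(|B_w|+|B_{w'}|)=2pqr$, so $p=2$. Both terms in \eqref{count} must now equal $qr$. Thus $|B_w|=qr/|A_u|$ for all four colors, and $4$ divides $|B|=pqr$, which is impossible.
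\end{proof}

\section{Proof of Proposition \ref{key} $(\mathrm{ii})$}\label{sec5}

In this section and the next, $\overline B$ is a tripod and
\[
C=\{b\in B:p\mid b\}.
\]
Thus $\overline C$ consists of the colors that are not on the $p$-arm.

\begin{proof}[Proof of Proposition \ref{key} (ii)]
Suppose that $A$ is not equidistributed modulo $p$. Then $B$ is, so $|C|=qr$, and $|B_w|=qr$ for each color $w$ on the $p$-arm. Take such a $w$ and any $u\in\overline A$. By \eqref{arm} and Lemma~\ref{slices}(ii), the $p$-slices of $A_u$ have equal size. Also $|A_u||B_w|\le pqr$. Therefore $A_u$ has exactly one point in each $p$-slice, and $A_u+B_w$ is a whole cell.

Now take a cell $v$ that contains a color on the $q$-arm. By what we just proved, it contains no color on the $p$-arm. Hence
\[
pqr=\sum_{w\in\overline C}|A_{v-w}||B_w|\le p\,|C|=pqr .
\]
Equality forces $A_{v-w}\ne\emptyset$ for every $w\in\overline C$. Each of these sets has a point in each of its $p$-slices, so every color in $\overline C$ occurs in every $p$-slice of the cell $v$. For a color on the $q$-arm and a color on the $r$-arm, this contradicts Lemma~\ref{rules}(ii).
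\end{proof}

\section{Proof of Proposition \ref{key} $(\mathrm{iii})$}\label{sec6}

By hypothesis, there are $u,u'\in\overline A$ that agree in the $p$-component only. Fix a primitive $p^2$-th root of unity $\zeta$, and let $E$ be the part of $A$ in an arbitrary class modulo $p$. By Proposition~\ref{key}(ii), $|E|=qr$. The set $A+C$ is $M/p$-periodic by Lemma~\ref{rules}(i), and $E+C$ is its part in one class modulo $p$. So Lemma~\ref{slices} gives
\begin{equation}\label{prod}
E(\zeta)\ne0,\qquad E(\zeta\eta)\,C(\zeta\eta)=0\quad\text{whenever }\eta^{qr}=1 .
\end{equation}
It also shows that the slices $C^{(t)}=\{b\in C:b\equiv tp\pmod{p^2}\}$, $0\le t<p$, satisfy
\begin{equation}\label{small}
|C^{(t)}|=|C|/p<qr .
\end{equation}

\begin{lem}\label{nonzero}
If $\eta^{qr}=1$ and $\eta\ne1$, then $C(\zeta\eta)\ne0$.
\end{lem}

\begin{proof}
Suppose that $C(\zeta\eta)=\sum_t\zeta^{pt}\,C^{(t)}(\eta)$ vanishes. By Proposition~\ref{cyc}(i), $C^{(t)}(\eta)$ does not depend on $t$. By \eqref{small}, neither does
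\[
c=\sum_{b\in C^{(t)}}(1-\eta^b).
\]
Let $D_q$ and $D_r$ be the sets of $b\in B$ with $\overline b$ on the $q$-arm and on the $r$-arm respectively. Both are nonempty, and only their elements contribute to $c$. Each term $1-\eta^b$ is zero or has positive real part, and since $\eta\neq1$, some term in some slice is nonzero. Hence $c\ne0$, and every slice of $C$ meets $D_q\cup D_r$.

By \eqref{both}, some $b\in D_q$ and $b'\in D_r$ lie in different slices, so $p=\gcd(b-b',M)\in\Div(B)$. For $a\in A_u$ and $a'\in A_{u'}$, the number $\gcd(a-a',M)$ is $p$ or $p^2$, and by Theorem~\ref{sands}(ii) it must be $p^2$. This has two consequences. First, $A_u$ lies in a single class modulo $p^2$. Second, $p^2\notin\Div(B)$, so no slice of $C$ meets both $D_q$ and $D_r$.

Write $\eta=\alpha\beta$ with $\alpha^q=\beta^r=1$. Compute $c$ in a slice $C^{(t)}$ that meets $D_q$, and again in a slice that meets $D_r$. We get
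\[
c=\sum_{j=1}^{q-1}N_j(1-\alpha^j)=\sum_{k=1}^{r-1}N'_k(1-\beta^k),
\]
where $N_j=|C^{(t)}\cap B_{(0,j,0)}|$, and the integers $N'_k$ are defined in the same way from the second slice. As $c\ne0$, neither $\alpha$ nor $\beta$ equals $1$. By Proposition~\ref{cyc}(ii), $c$ is rational. Proposition~\ref{cyc}(i) now shows that the $N_j$ have a common value $N$, that the $N'_k$ have a common value $N'$, and that
\[
c=qN=rN' .
\]
In particular, $N>0$ and $r\mid N$.

The sets $A_u$ and $A_{u'}$ lie in one class modulo $p$, so $0<|A_u|<qr$. Thus $|A_u|$ is not divisible by both $q$ and $r$, and by symmetry we may assume $q\nmid|A_u|$. Let $w=(0,1,0)$. Since $A_u$ lies in one class modulo $p^2$, the set $A_u+(C^{(t)}\cap B_w)$ is a $p$-slice of $A_u+B_w$. It is therefore $M/q$-periodic by \eqref{arm}, and $q$ divides its size $|A_u|N$. Hence $q\mid N$. We conclude that $|C^{(t)}|\ge N\ge qr$, contrary to \eqref{small}.
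\end{proof}

\begin{proof}[Proof of Proposition \ref{key} (iii)]
For $n\in\Z_{qr}$ put
\[
f(n)=\sum_{\substack{a\in E\\ a\equiv n\ (\mathrm{mod}\ qr)}}\zeta^a,
\qquad\text{so that}\qquad
E(\zeta\eta)=\sum_{n\in\Z_{qr}}f(n)\,\eta^n\quad\text{if }\eta^{qr}=1 .
\]
By \eqref{prod} and Lemma~\ref{nonzero}, the last sum vanishes for $\eta\ne1$ but not for $\eta=1$. So $f$ is a nonzero constant. It follows that $E$ meets all $qr$ classes modulo $qr$, and it meets each exactly once because $|E|=qr$. Each $f(n)$ is then a single term $\zeta^a$, and these terms are equal, so the elements of $E$ are congruent modulo $p^2$. As $E$ was the part of $A$ in an arbitrary class modulo $p$, both assertions follow.
\end{proof}

\end{document}
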